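\documentclass[11pt]{article}
\usepackage[colorlinks=true, linkcolor=black, citecolor=black]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\chil{\chi_{\ell}}
\def\chip{\chi_{\mathrm{paint}}}
\def\AT{\mathrm{AT}}
\def\MP{\mathrm{MP}}
\def\Van{\mathrm{Van}}
\newcommand\floor[1]{\lfloor#1\rfloor}
\newcommand\ceil[1]{\lceil#1\rceil}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{deletionlem}{Deletion Lemma}
\newtheorem*{trianglelem}{Triangle Lemma}
\newtheorem*{patchlem}{Patch Lemma}
\newtheorem*{matchinglem}{Matching Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Wegner's Bound for List-coloring, Painting, and Labeling\\
Planar Graphs of Large Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a planar graph whose maximum degree $\Delta$ is sufficiently large.
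We prove that the Alon--Tarsi number of $G^2$ is at most $\floor{3\Delta/2}+1$.
So Wegner's bound, which is sharp and was recently proved for ordinary coloring
by Lu and Wang, holds for list-coloring and for \emph{online} list-coloring.
This confirms, for large $\Delta$, a conjecture of Havet, van den Heuvel,
McDiarmid, and Reed. We also solve the extremal $L(p,q)$-labeling problem: for
fixed $p\ge q$ and large $\Delta$, the maximum of $\lambda_{p,q}(G)$ is exactly
$q\floor{3\Delta/2}$. These results hold on every fixed surface and, more
generally, for graphs with no $K_{3,t}$ minor. The same proof gives the
Alon--Tarsi version of Borodin's Cyclic Coloring Conjecture for large faces.
\end{abstract}

\section{Introduction}

Two vertices are adjacent in the \emph{square} $G^2$ of a graph $G$ when their
distance in $G$ is one or two. Most work on coloring squares of planar graphs
goes back to the following conjecture from 1977. (The
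\hyperref[appendix]{Appendix} recalls the definitions of the coloring
parameters that we use.)

\begin{conjecture}[Wegner~\cite{wegner}]
Every planar graph $G$ with maximum degree $\Delta$ satisfies
\[
\chi(G^2)\le
\begin{cases}
7 & \text{if }\Delta=3,\\
\Delta+5 & \text{if }4\le\Delta\le7,\\
\floor{3\Delta/2}+1 & \text{if }\Delta\ge8.
\end{cases}
\]
\end{conjecture}

The examples that attain the last bound contain many 4-cycles, and excluding
short cycles changes the problem. For instance, Cranston and Jaeger~\cite{CJ}
showed that $\Delta+3$ colors suffice when $\Delta\ge32$ and $G$ has no cycle
of length 4 or 5. Their proof is greedy, so it also handles lists, online
lists, and $L(p,q)$-labelings. For general planar graphs of large maximum
degree, greedy coloring gives the bound $\ceil{9\Delta/5}+1$, and it can give
nothing better~\cite{AH,BBGH}. Molloy and Salavatipour~\cite{MS} reached
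$\ceil{5\Delta/3}+78$ for ordinary coloring. Havet, van den Heuvel, McDiarmid,
and Reed~\cite{HHMR} then proved that $\chil(G^2)\le(\frac32+o(1))\Delta$ for
all graphs with no $K_{3,t}$ minor, and they proposed the following
strengthening.

\begin{conjecture}[\cite{HHMR}]
\label{listconj}
Wegner's bounds hold with $\chil(G^2)$ in place of $\chi(G^2)$.
\end{conjecture}

Very recently, Lu and Wang removed the error term for ordinary coloring.

\begin{theorem}[\cite{LW}]
\label{LWthm}
Every planar graph $G$ with sufficiently large maximum degree $\Delta$
satisfies $\chi(G^2)\le\floor{3\Delta/2}+1$.
\end{theorem}

Their proof swaps pairs of colors inside regions of the plane, which is not
possible with lists. As far as we know, for large $\Delta$ the best bound for
list-coloring is still $(\frac32+o(1))\Delta$, and the best bound for online
list-coloring is still the greedy one. See~\cite{survey} for a survey.

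We obtain the exact bound in all of these settings, by working with
polynomials. The \emph{graph polynomial} of a loopless multigraph $F$ is
$P_F=\prod_{xy\in E(F)}(X_x-X_y)$; its sign will never matter. The
\emph{Alon--Tarsi number} $\AT(F)$ is the least $k$ such that some monomial
with all exponents less than $k$ has nonzero coefficient in $P_F$. For a
positive integer $p$, form $G^2_p$ from $G^2$ by giving each edge of $G$
multiplicity $2p-1$. Thus $G^2_1=G^2$.

\begin{mainthm}
For all integers $t\ge3$ and $p\ge1$ there exists $\Delta_0$ such that every
graph $G$ with no $K_{3,t}$ minor and with maximum degree $\Delta\ge\Delta_0$
satisfies
\[
\AT(G^2_p)\le\floor{3\Delta/2}+1.
\]
In particular, $\AT(G^2)\le\floor{3\Delta/2}+1$ for every planar graph $G$ with
$\Delta$ sufficiently large.
\end{mainthm}

The bound is attained for every large $\Delta$ by Wegner's planar graphs, which
we describe in the Appendix. The theorem covers each fixed surface, since
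graphs of Euler genus $g$ have no $K_{3,2g+3}$ minor. It does not extend to an
arbitrary excluded minor. To see this, start with the seven points of the Fano
plane, and for each line add $m$ vertices adjacent to its three points. This
graph has no $K_9$ minor and has maximum degree $3m$, but its square contains
$K_{7m}$.

Our proof builds on the approach of Havet et al.~\cite{HHMR} and of Amini,
Esperet, and van den Heuvel~\cite{AEH}. They find a part of $G^2$ that
resembles the line graph of a multigraph, and color it by the probabilistic
method of Kahn~\cite{kahn}. From Lu and Wang~\cite{LW} we take the observation
that this step has colors to spare once dense triangles are excluded and each
vertex of the multigraph has few distinct neighbors. What is new is an
algebraic replacement for each of the two coloring steps. For dense triangles
we use an exact identity involving resultants. For line graphs we first pass to
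a multigraph of bounded order, and then apply a theorem of Duistermaat and van
der Kallen~\cite{DvdK} to a product of determinants. (Graph polynomials of line
graphs were studied earlier by Ellingham and Goddyn~\cite{EG}, and
Glynn~\cite{glynn} used powers of a determinant modulo a prime for the related
problem on Latin squares.)

The Main Theorem has two immediate applications.

\begin{cor}
Fix $t$. If $G$ has no $K_{3,t}$ minor and $\Delta$ is sufficiently large, then
$\chil(G^2)\le\chip(G^2)\le\floor{3\Delta/2}+1$. In particular,
Conjecture~\ref{listconj} holds for all sufficiently large $\Delta$.
\end{cor}

Indeed, Alon and Tarsi~\cite{AT} proved that $\chil\le\AT$, and
Schauz~\cite{schauz} proved that $\chip\le\AT$. We do not use
Theorem~\ref{LWthm} in our proof.

An \emph{$L(p,q)$-labeling} gives the vertices integer labels that differ by at
least $p$ at distance one and by at least $q$ at distance two. The least $s$
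for which the labels can be taken from $\{0,\ldots,s\}$ is $\lambda_{p,q}(G)$.
For planar graphs, the known upper bounds are
$q\ceil{5\Delta/3}+O(p+q)$~\cite{MS} and $(\frac32+o(1))q\Delta$~\cite{HHMR}.
We find the exact answer, which turns out to be independent of $p$.

\begin{cor}
Fix $t$ and positive integers $p\ge q$. For sufficiently large $\Delta$, the
maximum of $\lambda_{p,q}(G)$ over all graphs $G$ with maximum degree $\Delta$
and no $K_{3,t}$ minor is $q\floor{3\Delta/2}$, and a planar graph attains it.
Moreover, each such $G$ has an $L(p,1)$-labeling from any lists of
$\floor{3\Delta/2}+1$ integers.
\end{cor}

To prove this, in $P_{G^2}$ replace the factor $X_u-X_v$ by
$\prod_{|j|<p}(X_u-X_v-j)$ for each edge $uv$ of $G$. The terms of highest
degree in the result form $P_{G^2_p}$, so the Combinatorial
Nullstellensatz~\cite{alon} gives the statement about lists. Now take an
$L(\ceil{p/q},1)$-labeling from $\{0,\ldots,\floor{3\Delta/2}\}$ and multiply
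each label by $q$. The matching lower bound comes from the large clique in the
square of Wegner's graph.

\subsection{Reducibility}

It is convenient to keep $G$ fixed and to color only some of its vertices. So
we prove the following more general statement.

\begin{theorem}
\label{helper}
For each $t\ge3$ there exists $c>0$ such that the following holds for each
$p\ge 1$ and all integers $D\ge D_0(t,p)$. Let $G$ have no $K_{3,t}$ minor, let
$W_0\subseteq V(G)$ satisfy $|N[v]\cap W_0|\le D$ for all $v\in V(G)$, and let
$k\ge(\frac32-c)D$ be an integer. Suppose that all distinct
$u_1,u_2,u_3\in V(G)$ satisfy this condition.
\begin{itemize}
\item[\textup{(T)}] At most $k$ vertices of $W_0$ lie in two or more of the
sets $N[u_i]$. If exactly $k$ do, then at most one vertex of
$W_0\setminus\{u_1,u_2,u_3\}$ lies in exactly one of these sets.
\end{itemize}
Then $\AT(G^2_p[W_0])\le k$.
\end{theorem}

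To deduce the Main Theorem, take $W_0=V(G)$, $D=\Delta+1$, and
$k=\floor{3\Delta/2}+1$. Let $\tau_2$ and $\tau_1$ be the first and second
numbers counted in (T). Some $u_j$ has even degree in $G[\{u_1,u_2,u_3\}]$, so
it lies in one or three of the sets $N[u_i]$. Hence
$2\tau_2+\tau_1+1\le3(\Delta+1)\le2k+2$, which gives (T).

Theorem~\ref{helper} has two other consequences. A \emph{cyclic coloring} of an
embedded graph gives distinct colors to any two vertices on a common face.
Borodin~\cite{borodin} conjectured that $\floor{3D/2}$ colors suffice in the
plane when each face has at most $D$ vertices, and this was proved
asymptotically in~\cite{AEH}.

\begin{cor}
\textup{(i)} Fix a surface and let $D$ be sufficiently large. If a graph is
embedded in this surface with at most $D$ vertices on each face, then it has a
cyclic coloring from any lists of size $\floor{3D/2}$, even online.

\textup{(ii)} For each $t$ there exists $c'>0$ such that every graph $G$ with
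no $K_{3,t}$ minor and with $\Delta$ sufficiently large satisfies
$\AT(G^2)\le\max\{\omega(G^2)+1,(\frac32-c')\Delta\}$.
\end{cor}

For (i), let $G$ be the vertex--face incidence graph, let $W_0$ be the original
vertex set, and let $k=\floor{3D/2}$. Now (T) holds because
$2\tau_2+\tau_1\le3D\le2k+1$. For (ii), the vertices counted by $\tau_2$ form a
clique in $G^2$, so (T) holds whenever $k>\omega(G^2)$.
\smallskip

We turn to the reductions. All polynomials have rational coefficients. For a
positive function $f$ on $V(F)$, let $I_f$ be the ideal spanned by the
monomials in which some $X_x$ has exponent at least $f(x)$. We call $F$
\emph{$f$-AT} if $P_F\notin I_f$. For a set $S$, we write $\Van(S)$ for the
graph polynomial of the complete graph on $S$; this is a Vandermonde
determinant. Our first lemma is standard.

\begin{deletionlem}
Let $R\subseteq V(F)$, and for $x\in R$ let $e(x)$ count the edges from $x$ to
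$V(F)\setminus R$. If $F-R$ is $k$-AT and $F[R]$ is $f$-AT, where
$f(x)+e(x)\le k$ for all $x\in R$, then $F$ is $k$-AT. In particular, if $x$
has degree less than $k$ and $F-x$ is $k$-AT, then so is $F$.
\end{deletionlem}

\begin{proof}
The terms of $P_F$ with least total degree in the variables outside $R$ sum to
$\pm P_{F-R}\,P_{F[R]}\prod_{x\in R}X_x^{e(x)}$, which is not in $I_k$.
\end{proof}

The next lemma is an algebraic analogue of contracting a dense triangle in an
edge-coloring problem. For a multiset $A$ of vertices, let
$A(X)=\prod_{a\in A}(X-X_a)$. For disjoint multisets $A$ and $B$, let
$[A,B]=\prod_{a\in A}\prod_{b\in B}(X_a-X_b)$, the resultant of $A(X)$ and
$B(X)$. To \emph{join} $A$ to $B$ is to add one new edge for each factor of
$[A,B]$. Sums of multisets add multiplicities. Whenever $i,j,l$ appear
together, $\{i,j,l\}=\{1,2,3\}$.

\begin{trianglelem}
Let $F$ be a multigraph, let $Y\subseteq T\subseteq V(F)$ with $|T|\le k$, and
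let $d$ be a positive integer. Let $A_1,A_2,A_3$ be pairwise disjoint multisets
of vertices of $F-Y$. Suppose that $Y$ is partitioned into pairs, with
$|A_1|+2d$ pairs of type $1$, $|A_2|$ of type $2$, and $|A_3|$ of type $3$.
Suppose that each $y\in Y$ has a multiset $R_y$ of at most $d$ vertices of
$F-Y$, such that
\begin{itemize}
\item[\textup{(a)}] if $y$ is in a pair of type $i$, then its multiset of
neighbors is contained in $(T\setminus\{y\})+A_j+A_l+R_y$, and
\item[\textup{(b)}] $R_y$ and $R_{y'}$ are disjoint for each pair $\{y,y'\}$.
\end{itemize}
Form $F'$ from $F-Y$ by joining each two of $A_1,A_2,A_3$, and joining $R_y$ to
$R_{y'}$ for each pair $\{y,y'\}$. If $F'$ is $k$-AT, then so is $F$.
\end{trianglelem}

\begin{proof}
We assume that $P_F\in I_k$ and show that $P_{F'}\in I_k$. By adding edges at
$Y$, we may assume that the containment in (a) is an equality. Let
$e=|A_1|+|A_2|+|A_3|$ and $r=e+2d$, so $|Y|=2r$. Let $U=T\setminus Y$, and for
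$y$ of type $i$ let $Q_y=A_j(X)A_l(X)R_y(X)$. Now
\[
P_F=\pm P_{F-Y}\cdot\Van(Y)\prod_{y\in Y}U(X_y)Q_y(X_y).
\]
Let $\Lambda$ be the polynomial ring in the variables of $F-Y$, and consider
the ideal $\mathfrak a=\{\Psi\in\Lambda:\Psi P_{F-Y}\in I_k\}$. By the
\emph{determinant} of $n$ polynomials in $\Lambda[X]$ of degree less than $n$,
we mean the determinant of their matrix of coefficients.

\textit{Step 1: If $\varphi_y\in\Lambda[X]$ is a multiple of $Q_y$ of degree
less than $2r$, for each $y\in Y$, then the determinant of the $\varphi_y$ lies
in $\mathfrak a$.}
Multiply $P_F$ by $\prod_y(\varphi_y/Q_y)(X_y)$, and extract the coefficient of
$\prod_yX_y^{|T|-1}$. The result lies in $I_k$, since $|T|-1<k$. Expanding
$\Van(Y)$ shows that this result is $\pm P_{F-Y}\det N$, where $N_{y,h}$ is the
coefficient of $X^{|T|-1}$ in $X^hU(X)\varphi_y(X)$, for $0\le h<2r$. The
matrix $N$ is the coefficient matrix of the $\varphi_y$ times the matrix whose
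$(g,h)$ entry is the coefficient of $X^{|T|-1}$ in $X^{g+h}U(X)$. Since $U(X)$
is monic of degree $|T|-2r$, this entry is $0$ when $g+h<2r-1$ and is $1$ when
$g+h=2r-1$. So the second matrix has determinant $\pm1$.

\textit{Step 2: If we choose one vertex $y$ from each pair, together with a
multiple $\varphi_y$ of $Q_y$ of degree less than $r$, then the determinant of
these $r$ polynomials lies in $\mathfrak a$.}
Each $Q_y$ is monic of degree at most $r$. So we can give the $r$ unchosen
vertices monic multiples of their polynomials $Q_y$ of degrees $r,\ldots,2r-1$.
This changes the determinant at most by a sign, and Step~1 applies.

\textit{Step 3: A determinant of resultants.}
Assign to the pairs, one each, the following $r$ polynomials $\psi$. For each
$i$, assign $X^hA_j(X)A_l(X)$, for $0\le h<|A_i|$, to pairs of type $i$. Assign
$X^hA_1(X)A_2(X)A_3(X)$, for $0\le h<2d$, to the remaining pairs of type 1. We
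claim that their determinant is $\pm\Pi$, where
$\Pi=[A_1,A_2][A_1,A_3][A_2,A_3]$.

The last $2d$ polynomials are monic of degrees $e,\ldots,r-1$, so we need only
the determinant of the first $e$. It suffices to treat the case in which the
$e$ roots are distinct variables. Evaluating these $e$ polynomials at the $e$
roots multiplies their determinant by $\pm\Van(A_1+A_2+A_3)$, which is
$\pm\Pi\prod_i\Van(A_i)$. The matrix of values is block diagonal, and block $i$
has determinant $\pm\Van(A_i)[A_i,A_j][A_i,A_l]$. So the matrix of values has
determinant $\pm\Pi^2\prod_i\Van(A_i)$, and the claim follows.

\textit{Step 4: Splitting each $\psi$.}
Let $\{y,y'\}$ be a pair of type $i$, and write its polynomial as
$\psi=A_j(X)A_l(X)\beta$, where $\deg\beta<|A_i|+2d$. Divide to get
$\beta=\beta_1R_y(X)+\beta_0$ with $\deg\beta_0<|R_y|$. Cramer's rule for the
Sylvester matrix writes $[R_y,R_{y'}]\beta_0$ as a multiple of $R_y(X)$ plus a
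multiple of $R_{y'}(X)$, each of degree less than $2d$. Hence
$[R_y,R_{y'}]\psi=\varphi_y+\varphi_{y'}$, where $\varphi_y$ and $\varphi_{y'}$
are multiples of $Q_y$ and $Q_{y'}$ of degree less than $r$.

By multilinearity and Step~2, the determinant of the $r$ polynomials
$\varphi_y+\varphi_{y'}$ lies in $\mathfrak a$. By Step~3, it equals
$\pm\Pi\prod_{\{y,y'\}}[R_y,R_{y'}]$. Thus $P_{F'}\in I_k$.
\end{proof}

Our last reduction takes the place of Kahn's theorem. It rests on the following
result. The \emph{Newton polytope} of a Laurent polynomial is the convex hull
of the exponent vectors of its nonzero terms.

\begin{theorem}[Duistermaat and van der Kallen~\cite{DvdK}]
\label{DvdKthm}
If $g$ is a complex Laurent polynomial in several variables whose Newton
polytope contains the origin, then $g^n$ has nonzero constant term for some
$n\ge1$.
\end{theorem}

Let $\MP(A)$ denote the convex hull of the incidence vectors of the matchings
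in the complete graph on $A$. The line graph $L(H)$ of a multigraph $H$ is
taken to be simple.

\begin{patchlem}
Fix an integer $K$ and a real $\gamma\in(0,1)$, and let $D$ be sufficiently
large. Let $H$ be a multigraph on a set $A$ of at most $K$ vertices, with
$\mu_{uv}$ edges between $u$ and $v$. Let $a_u\in[\gamma D,D]$ for $u\in A$,
and suppose that
\[
\bigl(\mu_{uv}/(a_u+a_v)\bigr)_{uv}\in(1-\gamma)\MP(A).
\]
Let $d\ge0$ be an integer. Form $F$ from $L(H)$ by adding edges inside the
parallel classes of $H$, so that each vertex gets at most $d$ new edges and
each nonempty class has at least $d$ vertices that get none. Then $F$ is
$f$-AT, where $f(e)=a_u+a_v$ for each edge $e=uv$ of $H$.
\end{patchlem}

\begin{proof}
Let $E_H(u)$ be the set of edges at $u$, and let
$\Phi_H=\prod_{u\in A}\Van(E_H(u))$. In the first three steps we show that
$\Phi_H\notin I_f$.

\textit{Step 1: Rounding.}
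Let $x_{uv}=\mu_{uv}/(a_u+a_v)$ and $q=\ceil{2^{K^2+1}/\gamma}$. The vector $x$
is a nonnegative combination of at most $2^{K^2}$ matchings, with coefficients
summing to $1-\gamma$. Multiply each coefficient by $q/(1-\gamma/2)$ and round
up; the sum is now at most $q$. So there are matchings $N_1,\ldots,N_q$,
possibly empty or repeated, such that the number $n_{uv}$ of them that contain
$uv$ is at least $qx_{uv}/(1-\gamma/2)$. Let $b=\ceil{4/\gamma^2}$ and
$b_u=\floor{ba_u/D}$, so $(1-\gamma/4)ba_u/D\le b_u\le b$. Given $K$ and
$\gamma$, there are only finitely many possibilities for the $N_j$ and the
$b_u$.

\textit{Step 2: A product of determinants.}
Order $A$, and let $Z$ be the skew-symmetric matrix with an independent
variable $z_{uv}$ in position $(u,v)$ whenever $u<v$. We also write $z_{vu}$
for this variable. For $1\le i\le b$ and $1\le j\le q$, let $R_{ij}$ be the set
of vertices $u$ that are covered by $N_j$ and have $b_u\ge i$. Let $C_{ij}$ be
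the set of their partners in $N_j$. Let $g=\prod_{i,j}\det Z[R_{ij},C_{ij}]$,
where an empty determinant equals $1$.

Only one bijection from $R_{ij}$ to $C_{ij}$ uses just edges of $N_j$, so the
corresponding monomial has coefficient $\pm1$ in $\det Z[R_{ij},C_{ij}]$. The
product of these monomials is $z^\nu$, where $\nu_{uv}=n_{uv}(b_u+b_v)$. The
Newton polytope of a product is the Minkowski sum of the Newton polytopes of
the factors, so that of $g$ contains $\nu$. By Theorem~\ref{DvdKthm}, applied
to $z^{-\nu}g$, the coefficient of $z^{n\nu}$ in $g^n$ is a nonzero integer for
some $n\ge1$. If $\pi$ is a prime that does not divide this integer, then the
coefficient of $z^{n\pi\nu}$ in $g^{n\pi}$ is also nonzero, because
$g(z)^{n\pi}\equiv g(z^\pi)^n\pmod\pi$.

Since there are finitely many possibilities for $(g,\nu)$ and $D$ is large, the
Prime Number Theorem now gives an integer $s=n\pi$ such that
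\[
(1-\gamma/4)D\le sqb\le D
\qquad\text{and}\qquad
z^{s\nu}\text{ has nonzero coefficient in }g^s.
\]
We have $s\nu_{uv}\ge\mu_{uv}(1-\gamma/4)^2/(1-\gamma/2)\ge\mu_{uv}$. Adding
edges to $H$ replaces $\Phi_H$ by a multiple of it. So in proving that
$\Phi_H\notin I_f$, we may assume that $\mu=s\nu$.

List the $sqb$ factors of $g^s$ in nondecreasing order of $i$, as
$\det Z[R_\lambda,C_\lambda]$ for $1\le\lambda\le sqb$. Let $\alpha_u=sqb_u$.
Now $\alpha_u\le a_u$, and $u\in R_\lambda$ implies $\lambda\le\alpha_u$.

\textit{Step 3: From determinants to $\Phi_H$.}
For $u\in A$, define a set of nonnegative integers by
\[
\Omega_u=\{\alpha_u-\lambda:u\in R_\lambda\}\cup
\{\alpha_u+\lambda-1:u\in C_\lambda\}.
\]
Counting the occurrences of $u$ in $z^{s\nu}$ gives $|\Omega_u|=|E_H(u)|$. The
polynomial $\Psi=\prod_u\det(X_e^h)_{e\in E_H(u),\,h\in\Omega_u}$ is a multiple
of $\Phi_H$. So it suffices to show that the coefficient $\kappa$ of
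$\prod_{e=uv}X_e^{\alpha_u+\alpha_v-1}$ in $\Psi$ is nonzero.

We work in the exterior algebra with generators $\theta_{u,h}$, for $u\in A$
and $h\in\Omega_u$. Let $\Theta$ be the product of all the generators, and let
$\theta_u(X)=\sum_{h\in\Omega_u}X^h\theta_{u,h}$. Grouping the factors by
vertices gives
\[
\prod_{e=uv,\ u<v}\theta_u(X_e)\theta_v(X_e)=\pm\Psi\,\Theta.
\]
Write $\xi_{u,\lambda}=\theta_{u,\alpha_u-\lambda}$ if $u\in R_\lambda$, and
$\zeta_{u,\lambda}=\theta_{u,\alpha_u+\lambda-1}$ if $u\in C_\lambda$;
otherwise these symbols denote $0$. The coefficient of
$X^{\alpha_u+\alpha_v-1}$ in $\theta_u(X)\theta_v(X)$ is
$\omega_{uv}=\sum_\lambda(\xi_{u,\lambda}\zeta_{v,\lambda}
-\xi_{v,\lambda}\zeta_{u,\lambda})$. Thus
$\prod_{u<v}\omega_{uv}^{\mu_{uv}}=\pm\kappa\Theta$. Elements of degree two
commute, so
\[
\exp\Bigl(\sum_{u<v}z_{uv}\omega_{uv}\Bigr)
=\prod_\lambda\exp\Bigl(\sum_{u\in R_\lambda}\sum_{v\in C_\lambda}
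Z_{uv}\,\xi_{u,\lambda}\zeta_{v,\lambda}\Bigr).
\]
On the right, the coefficient of $\Theta$ is
$\pm\prod_\lambda\det Z[R_\lambda,C_\lambda]=\pm g^s$. On the left, the
coefficient of $z^\mu\Theta$ is $\pm\kappa/\prod_{u<v}\mu_{uv}!$. So
$\kappa\ne0$, by Step~2.

\textit{Step 4: The added edges.}
We return to the original multigraph $H$. As $B$ runs over its nonempty
parallel classes, we have $\Phi_H=\pm P_{L(H)}\prod_B\Van(B)$ and
$P_F=\pm P_{L(H)}\prod_BJ_B$, where $J_B$ is the polynomial of the edges added
inside $B$. We replace $\Van(B)$ by $J_B$ for one class at a time. So it
suffices to show that if $P$ is alternating in the variables of $B$ and
$PJ_B\in I_f$, then $P\,\Van(B)\in I_f$.

Name the variables of $B$ as $X_0,\ldots,X_{m-1}$, so that the first $d$ do not
occur in $J_B$. Let $\prod X_h^{\beta_h}$ be the lexicographically largest
monomial of $J_B$. Now $\beta_h\le h$ for all $h$, so
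$J=J_B\prod X_h^{h-\beta_h}$ is a polynomial. It is homogeneous of degree
$\binom m2$ and contains the monomial $\prod X_h^h$. In each of its other
monomials, the first exponent that differs from its index is smaller than its
index, and so repeats an earlier exponent. Hence the alternating sum of the
images of $J$ under all permutations of $B$ is $\Van(B)$ times a nonzero
constant. These permutations preserve $I_f$, and they preserve $P$ up to sign.
Since $PJ\in I_f$, we get $P\,\Van(B)\in I_f$.
\end{proof}

We end this section with the numerical estimate that lets us use the Patch
Lemma. It is a variant of~\cite[Lemma~3.4]{LW}. Given weights $m_{uv}$ on the
pairs in a set $A$, write $m(U)$ for the total weight of the pairs inside $U$.

\begin{matchinglem}
Let $0<\sigma\le\frac1{10}$, let $0<\eta\le\sigma/25$, and let $\delta=\eta/3$.
Let each $m_{uv}$ be either $0$ or at least $\eta$, and let $s_u\ge0$ satisfy
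$s_u+\sum_vm_{uv}\le1$ for each $u\in A$. Suppose that $m(U)\le\frac32-\sigma$
whenever $|U|=3$, and that
\begin{equation}
\label{cut}
m(U)\le\sum_{u\in U}\Bigl(\frac{1+\delta}2-s_u\Bigr)
\qquad\text{for all }U\subseteq A.
\end{equation}
If $\ell_{uv}=\frac32-\frac\eta{10}-s_u-s_v$, then
$(m_{uv}/\ell_{uv})_{uv}\in(1-\frac\eta{20})\MP(A)$.
\end{matchinglem}

\begin{proof}
Let $g_u=\frac{1+\delta}2-s_u$. By~\eqref{cut}, each $g_u$ is nonnegative, so
each $\ell_{uv}$ is positive. Edmonds~\cite{edmonds} proved that a nonnegative
vector lies in $\MP(A)$ exactly when its sum at each vertex is at most $1$ and
its sum inside each set $U$ of odd size is at most $(|U|-1)/2$. We verify these
inequalities with an extra factor of $1-\eta/20$.

\textit{Vertices.}
Fix $u$, and let $w=\sum_vm_{uv}$ and $h=1-s_u-4\eta/15$. So $0<h\le1$ and
$\ell_{uv}=h+g_v\le\frac32$. Applying~\eqref{cut} to $u$ together with all $v$
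such that $m_{uv}>0$, we see that these $v$ satisfy $\sum g_v\ge w-g_u$. Since
$w\le1-s_u$,
\[
h\sum_v\frac{m_{uv}}{\ell_{uv}}
=w-\sum_v\frac{m_{uv}g_v}{\ell_{uv}}
\le w-\frac{2\eta}3(w-g_u)
\le1-s_u-\frac{\eta(1-\delta)}3
\le h-\frac\eta{20}.
\]
This gives the required inequality at $u$.

\textit{Odd sets.}
Now divide every $m_{uv}$ and every $g_u$ by $1+\delta$, keeping the same
names. We have $0\le g_u\le\frac12$, $\sum_vm_{uv}\le g_u+\frac12$, and
$m(U)\le\sum_{u\in U}g_u$. Let
\[
\Sigma(U)=\sum_{\{u,v\}\subseteq U}\frac{m_{uv}}{g_u+g_v+\frac12}.
\]
Since $\ell_{uv}=(1+\delta)(g_u+g_v+\frac12)-\frac35\eta$, the sum that we must
bound is at most $\Sigma(U)/(1-\frac65\eta)$. As $\sigma/20\ge\frac54\eta$, it
suffices to show that $\Sigma(U)\le(1-\sigma/20)(|U|-1)/2$.

First suppose that $|U|\ge5$. Let $w_u=\sum_{v\in U}m_{uv}$, so
$\sum_{u\in U} w_u\le2\sum_{u\in U} g_u$. By convexity,
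$1/(g_u+g_v+\frac12)\le1/(1+4g_u)+1/(1+4g_v)$. Hence
\[
\Sigma(U)\le\sum_{u\in U}\frac{w_u}3\Bigl(1+\frac{2-4g_u}{1+4g_u}\Bigr)
\le\frac13\sum_{u\in U}\Bigl(2g_u+\frac{(1+2g_u)(1-2g_u)}{1+4g_u}\Bigr)
\le\frac{|U|}3\le\frac56\cdot\frac{|U|-1}2.
\]

Now let $U=\{1,2,3\}$, with $g_1\le g_2\le g_3$. Let $r_1\le r_2\le r_3\le\frac32$
be the denominators in $\Sigma(U)$ for the pairs $12$, $13$, $23$. Summation by
parts gives
\begin{align*}
1-\Sigma(U)&=(r_1-m_{12})\frac{g_3-g_2}{r_1r_2}
+(r_1-m_{12}-m_{13})\frac{g_2-g_1}{r_2r_3}+\frac{r_1-m(U)}{r_3}\\
&\ge\tfrac29(g_3-g_2)+\tfrac49g_2(g_2-g_1)+\tfrac23(r_1-m(U)).
\end{align*}
Here we used $r_1-m_{12}\ge\frac12$, $r_1-m_{12}-m_{13}\ge g_2$, and
$r_1-m(U)\ge\frac12-g_3\ge0$. Let $\varepsilon=\sigma/20$, and suppose that
$1-\Sigma(U)<\varepsilon$. Each of the three terms is then less than
$\varepsilon$. The third gives $g_3>\frac12-\frac32\varepsilon$, the first then
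gives $g_2>\frac12-6\varepsilon$, and the second gives
$g_1>\frac12-11\varepsilon$. So
$m(U)>r_1-\frac32\varepsilon>\frac32-\sigma$, a contradiction.
\end{proof}

\section{Proof of the Main Theorem via Elimination}

We prove Theorem~\ref{helper} in two passes. In the first, we delete the
vertices of $W_0$ by three rules, until none remain. In the second, we attach a
multigraph to each stage of this process, and show that each of these
multigraphs is $k$-AT if the next one is. The Triangle Lemma creates parallel
edges, and knowing the whole process in advance lets us keep them from piling
up.

We need three facts. There is an integer $C=C(t)$ such that every $n$-vertex
graph with no $K_{3,t}$ minor has the following properties.
\begin{itemize}
\item[(F1)] It has at most $Cn$ edges.
\item[(F2)] For each vertex set $U$, a family of disjoint connected subgraphs
that avoid $U$, and that each have at least three neighbors in $U$, has at most
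$C|U|$ members.
\item[(F3)] For each $\varepsilon>0$, we can delete at most $\varepsilon n$
vertices so that each remaining component has at most $K(t,\varepsilon)$
vertices.
\end{itemize}
Fact (F1) is due to Mader~\cite{mader}. Fact (F2) is proved for single vertices
in~\cite[Section~2]{HHMR}, and the general case follows by contraction. Fact
(F3) comes from repeated use of the separator theorem of Alon, Seymour, and
Thomas~\cite{AST}.

Let $\sigma=1/(400t^2)$. Let $\mathcal E$ be a set of $40C$ consecutive powers
of $\frac12$, each at most $\sigma/25$. Let $c=\min\mathcal E/20$ and
$K=K(t,c)$. These all depend only on $t$. Now fix $p$, let $D$ be large, and
let
\[
M=\floor{D^{1/10}}\qquad\text{and}\qquad d=M^4.
\]
Note that $d^2=o(D)$. All implied constants depend only on $t$ and $p$.

\subsection{Elimination Rules}

At each stage we have a set $W\subseteq W_0$, whose members we call
\emph{elements}. A \emph{hub} is a path $u_1yu_2y'u_3$ in $G$ with
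$y,y'\notin W$; its \emph{corners} are $u_1,u_2,u_3$. If $v$ is a vertex or a
hub, then $S_v$ denotes the set of elements that lie in $v$ or have a neighbor
in $v$. A hub $Z$ is \emph{spent} if it contains no element and $|S_Z|\le2$. A
\emph{stage} is a pair $(W,\mathcal Z)$, where $\mathcal Z$ is a family of
disjoint hubs, none of them spent, each with $|S_Z|\le D/10$. We begin at the
stage $(W_0,\emptyset)$.

Given a stage, form a simple graph $\Gamma$ from $G$ as follows. First contract
each hub in $\mathcal Z$. Then, among the uncontracted vertices $v\notin W$
with $|S_v|\le2$, keep just one for each value of $S_v$. We call the vertices
of $\Gamma$ \emph{nodes}, and write $\bar x$ for the node that contains an
element $x$. Each node contains at most three elements, and $x\in S_v$ if and
only if $\bar x\in N_\Gamma[v]$. Any two elements that are adjacent in $G^2$
lie in $S_v$ for some node $v$.

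A node $v$ is \emph{big} if $d_\Gamma(v)>M$, and it is \emph{heavy} if
$|S_v|>D/10$. A node that is not big has $|S_v|\le3(M+1)$. So every heavy node
is big; it is also a single vertex of $G$. An element $x$ is \emph{low} if
$\bar x$ is not big. Two elements are \emph{near} if both lie in $S_v$ for some
node $v$ that is not big. In particular, each low element is near itself.

For distinct heavy nodes $u$ and $v$, the \emph{bunch} $B_{uv}$ is the set of
low elements $x$ such that the big neighbors of $\bar x$ are exactly $u$ and
$v$. An element of $B_{uv}$ is \emph{clean} if all elements near it lie in
$B_{uv}\cup\{u,v\}$. We claim that
\begin{equation}
\label{near}
\text{each $x\in B_{uv}$ is near at most $6t$ elements of $B_{uv}$.}
\end{equation}
Indeed, the nodes containing these elements are adjacent to $u$ and $v$, and
are within distance two of $\bar x$ in $\Gamma-\{u,v\}$. If $t$ of these nodes
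were at distance exactly $h$, for $h=1$ or $h=2$, then contracting the ball of
radius $h-1$ around $\bar x$ would give a $K_{3,t}$ minor.

Fix $\eta\in\mathcal E$, and let $\delta=\eta/3$. For heavy nodes $u$ and $v$,
let $w_{uv}D$ be the number of clean elements of $B_{uv}$. Let $m_{uv}=w_{uv}$
if $w_{uv}\ge\eta$, and let $m_{uv}=0$ otherwise. For a set $A$ of heavy nodes
and $u\in A$, let
\[
s_u=s_u(A)=|S_u|/D-\sum_{v\in A}m_{uv}.
\]
So $s_u\ge0$ and $s_u+\sum_{v\in A}m_{uv}\le1$. We call $A$ an
\emph{$\eta$-patch} if $|A|\le K$, $m(A)>0$, and~\eqref{cut} holds.

At each stage we apply, once, the first of the following rules that is
available. Afterward, we discard all spent hubs from $\mathcal Z$.

\begin{itemize}
\item[\textbf{R1}:] If $x$ is low, and $\bar x$ has at most two big neighbors
and at most one heavy neighbor, then delete $x$ from $W$.

\item[\textbf{R2}:] Suppose that $u_1,u_2,u_3$ are heavy and that the three
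bunches $B_i=B_{u_ju_l}$ together have more than $(\frac32-\sigma)D$ clean
elements. Choose clean elements $y\in B_3$ and $y'\in B_1$. Delete
$B=B_1\cup B_2\cup B_3$ from $W$, and add the hub $Z=u_1yu_2y'u_3$ to
$\mathcal Z$.

\item[\textbf{R3}:] Suppose that $A$ is an $\eta$-patch, for some
$\eta\in\mathcal E$. For each pair $u,v\in A$ with $m_{uv}>0$, mark $d$ clean
elements of $B_{uv}$, no two of them near. Let $R_{uv}$ consist of the marked
elements and all clean elements of $B_{uv}$ that are near no marked element.
Delete $R=\bigcup R_{uv}$ from $W$.
\end{itemize}

The marking in R3 is possible by~\eqref{near}, since $\eta D\ge6td$. In R2,
each $B_i$ has more than $(\frac12-\sigma)D$ clean elements, because
$B_j\cup B_l\subseteq S_{u_i}$. So $y$ and $y'$ exist.

We must also check that R2 produces a stage. Since $y$ is clean,
$S_{\bar y}\subseteq B\cup\{u_1,u_2\}$. So if $y$ lies in an old hub, then that
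hub becomes spent and is discarded. The same holds for $y'$, so the hubs remain
disjoint. These inclusions also show that $S_Z=\bigcup_iS_{u_i}\setminus B$
after the deletion. Thus
\begin{equation}
\label{hubsize}
|S_Z|\le3D-2|B|<2\sigma D<D/10.
\end{equation}

\subsection{Some Rule Always Applies}

Consider a stage with $n=|W|\ge1$ at which R1 does not apply. We show that
there is an $\eta$-patch for some $\eta\in\mathcal E$. Since each rule deletes
at least one element, it will follow that the process ends with $W=\emptyset$.

\textbf{There are few big nodes:}
At most $n$ nodes contain an element. By (F2), applied in $G$ with $U=W$, at
most $Cn$ of the other nodes have $|S_v|\ge3$. No hub in $\mathcal Z$ is spent,
so the remaining nodes are single vertices with distinct sets $S_v$ of size at
most two. Those sets of size two are the edges of a minor of $G$ on $W$, so
there are at most $Cn$ of them. Hence $\Gamma$ has $O(n)$ nodes. By (F1), its
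set $U_0$ of big nodes has size $O(n/M)$.

\textbf{Almost all elements are clean:}
For $h=0,1,2$, take a maximal family of disjoint paths in $\Gamma-U_h$, each
with at most three nodes and with at least three neighbors in $U_h$. Add their
nodes to $U_h$ to form $U_{h+1}$. By (F2), $|U_3|=O(n/M)$.

Let $x$ be an element with $\bar x\notin U_3$. Since R1 does not apply, the
node of every low element has at least two big neighbors, and if it has exactly
two, then both are heavy. We claim that each path in $\Gamma-U_0$ that starts
at $\bar x$ and has at most three nodes has at most two big neighbors. Suppose
that $P_0$ is a counterexample. More generally, for $h\le2$ let $P_h$ be a path
in $\Gamma-U_h$ that starts at $\bar x$, has at most $3-h$ nodes, and has at
least three neighbors in $U_h$. By maximality, $P_h$ meets $U_{h+1}$. Its first
node $z$ in $U_{h+1}$ is neither $\bar x$ nor big. Let $P_{h+1}$ be the part of
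$P_h$ before $z$. This path has three neighbors in $U_{h+1}$, namely $z$ and
two big neighbors of $\bar x$. So we obtain $P_1$ and $P_2$. But $P_2$ is the
single node $\bar x$, and it meets $U_3$. This contradiction proves the claim.

In particular, $x$ lies in some bunch $B_{uv}$. Let $y$ be near $x$. If
$\bar y$ is big, then it is a neighbor of a path as in the claim, so
$y\in\{u,v\}$. Otherwise $\bar y$ lies on such a path, so its big neighbors are
exactly $u$ and $v$, and $y\in B_{uv}$. Thus $x$ is clean.

Let $\mathcal H$ be the set of heavy nodes. At least $n/2$ elements are clean,
and each of them lies in $S_u$ for two nodes $u\in\mathcal H$. So
$|\mathcal H|\ge n/D$. The number of pairs $(u,x)$ such that $u\in\mathcal H$
and $x\in S_u$ is not clean is at most $3|U_3|+6|E(\Gamma[U_3])|$, which is
$O(n/M)$ by (F1). Therefore
\begin{equation}
\label{deficit}
\sum_{u\in\mathcal H}\Bigl(|S_u|/D-\sum_{v\in\mathcal H}w_{uv}\Bigr)
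=O(|\mathcal H|/M).
\end{equation}

\textbf{Finding a patch:}
The pairs $uv$ with $w_{uv}>0$ form a graph $\Gamma'$ on $\mathcal H$, and this
graph is a minor of $\Gamma$. Summing a geometric series for each of its edges
gives
\[
\sum_{\eta\in\mathcal E}\frac1\eta\sum_{w_{uv}<\eta}w_{uv}
\le2|E(\Gamma')|\le2C|\mathcal H|.
\]
So we can fix $\eta\in\mathcal E$ such that the weights less than $\eta$ sum to
at most $\eta|\mathcal H|/20$. Let $s(A)=\sum_{u\in A}s_u(A)$.
By~\eqref{deficit}, $s(\mathcal H)\le(\eta/10+O(1/M))|\mathcal H|$.

By (F3), we can delete at most $\eta|\mathcal H|/10$ nodes from $\Gamma'$ so
that each component has at most $K$ nodes. Each deletion raises $s$ by at most
$1$. So the sum of $s(A)$ over the components $A$ is at most
$(\eta/5+O(1/M))|\mathcal H|$, which is less than $\delta=\eta/3$ times the
number of remaining nodes. Hence some nonempty set $A$ of at most $K$ heavy
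nodes has $s(A)\le\delta|A|$. Choose a minimal such set. We have $m(A)>0$,
since otherwise every $s_u$ exceeds $\frac1{10}$.

Let $U\subseteq A$ be nonempty, and let $m'$ be the total weight of the pairs
between $U$ and $A\setminus U$. By minimality,
$\delta|A\setminus U|\le s(A\setminus U)=s(A)-\sum_{u\in U}s_u+m'$. Thus
\[
\sum_{u\in U}s_u\le\delta|U|+m'\le\delta|U|+\sum_{u\in U}(1-s_u)-2m(U).
\]
This is~\eqref{cut}, so $A$ is an $\eta$-patch.

\subsection{The Multigraphs and Rule R1}

Fix one complete run of the process. We define a multigraph $F$ on $W$ for each
stage, beginning with $G^2_p[W_0]$. When R1 or R3 is applied, we simply delete
the same elements from $F$.

Suppose that R2 is applied and creates the hub $Z$. At the stage just before
this, let $T^\circ$ be the set of elements in two or more of the sets
$S_{u_i}$, and let $A_i^\circ=S_{u_i}\setminus T^\circ$. Condition (T) passes
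from $W_0$ to its subsets, so $|T^\circ|\le k$. We obtain $T,A_1,A_2,A_3$ from
these four sets by two changes.
\begin{itemize}
\item[(i)] Look ahead to the moment when $Z$ is discarded, which may be
immediately. Suppose that $S_Z$ then consists of two elements from different
sets $A_i^\circ$. Neither is a corner, since $Z$ is spent, so (T) gives
$|T^\circ|<k$. In this case, move one of these two elements from its set
$A_i^\circ$ to $T^\circ$.
\item[(ii)] For each $i$ with $u_i\in W$, add $M+2p$ copies of $u_i$ to
$A_i^\circ$.
\end{itemize}
We still have $|T|\le k$. The multisets $A_i$ avoid $B$. They are pairwise
disjoint, because an element $u_i$ lies in $S_{u_i}$. To form the next
multigraph, delete $B$ from $F$ and join each two of $A_1,A_2,A_3$. We say that
the new edges \emph{belong to} $Z$.

Both ends of an edge belonging to $Z$ lie in $S_Z$. By (i), no such edge
remains once $Z$ is discarded. So at every stage, each edge of $F$ either comes
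from $G_p^2$ or belongs to a hub in the current family $\mathcal Z$. The edges
belonging to $Z$ have the following two properties.
\begin{itemize}
\item[(E1)] An element that is not a corner of $Z$ is on at most
$|S_Z|+3(M+2p)$ of these edges, and a corner is on at most $M+2p+1$ times that
many.
\item[(E2)] Two elements that are not corners of $Z$ share at most one of these
edges. A corner $u_i$ shares none with a neighbor $x$ in $G$ that is not a
corner, since $x\in S_{u_i}$ and so $x$ lies in neither $A_j$ nor $A_l$.
\end{itemize}

Now consider a low element $x$ at some stage. For each $v\in N_\Gamma[\bar x]$,
at most $|S_v|$ edges of $G^2$ lead from $x$ into $S_v$, and this accounts for
all edges of $G^2[W]$ at $x$. The additional copies of edges of $G$ at $x$
number at most $2p|S_{\bar x}|$. Every other edge at $x$ belongs to a hub in
$N_\Gamma[\bar x]$. So, by (E1), all but $O(M^3)\le d$ of the edges at $x$ are
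of two kinds: edges of $G^2$ into $S_v$ for a big neighbor $v$ of $\bar x$, and
at most $|S_Z|$ further edges for each big hub $Z$ adjacent to $\bar x$.

If R1 deletes $x$, then its degree in $F$ is therefore at most
$D+2(D/10)+d<k$. By the Deletion Lemma, $F$ is $k$-AT if the next multigraph
is.

For the other two rules, we record what this count says about an element
$x\in B_{uv}$. It has an edge of $G^2$ to each other element of $S_u\cup S_v$;
call all of its remaining edges \emph{stray}. Since $u$ and $v$ are not hubs,
$x$ has at most $d$ stray edges, and each leads to an element near $x$.
Moreover,
\begin{equation}
\label{stray}
\begin{gathered}
\text{if $x\in B_{uv}$ is clean, then its stray edges all end in
$B_{uv}\cup\{u,v\}$,}\\
\text{and at most $M+2p$ of them end at each of $u$ and $v$.}
\end{gathered}
\end{equation}
To see the second assertion, note that $xu\in E(G)$ and that $u$ lies in no hub
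of $\mathcal Z$. The multigraph $G^2_p$ supplies $2p-2$ stray copies of $xu$.
By (E2), a hub containing $x$ supplies none, and each of the at most $M$ hubs
adjacent to $\bar x$ supplies at most one.

\subsection{Rule R2}

Suppose that R2 is applied at a stage with multigraph $F$, and that the next
multigraph is $k$-AT. We use the Triangle Lemma with the $T,A_1,A_2,A_3$
defined above, and with $d^2$ in the role of $d$.

For $y\in B_i$, let $B(y)$ be the set of elements of $B_i$ near $y$; this set
contains $y$. By~\eqref{near}, each set $B(y)$ meets at most $36t^2$ such sets.
So we can greedily choose at least
$(\frac12-\sigma)D/(36t^2)>D/(80t^2)$ clean elements $y$ of $B_i$ whose sets
$B(y)$ are pairwise disjoint. By~\eqref{hubsize}, the pairs of type $i$ require
at most $4\sigma D+O(d^2)=D/(100t^2)+o(D)$ elements. So we can form these pairs
from the chosen elements of $B_i$. Let $Y$ be the union of all the pairs. Note
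that $Y\subseteq B\subseteq T^\circ\subseteq T$.

For $y\in Y\cap B_i$, let $R_y$ be the multiset of the other ends of those
stray edges at $y$ that end in $B_i$. Each $R_y$ has size at most $d$, and its
members lie in $B(y)\setminus\{y\}$. So these multisets avoid $Y$ and are
pairwise disjoint, which gives (b). Since
$S_{u_j}\cup S_{u_l}=T^\circ\cup A_j^\circ\cup A_l^\circ$, condition (a)
follows from~\eqref{stray} and change (ii). Thus it suffices to show that the
multigraph $F'$ of the Triangle Lemma is $k$-AT.

Consider $x\in B_i\setminus Y$. It lies in none of $A_1,A_2,A_3$ and in at most
one $R_y$, so it gains at most $d^2$ edges in $F'$. It also loses an edge to
each element of $Y$. Since $|Y|\ge|A_j|+|A_l|+4d^2$, its degree in $F'$ is at
most
\[
(|T|+|A_j|+|A_l|-1)+d+d^2-|Y|<k.
\]
Now $F'-(B\setminus Y)$ is exactly the multigraph of the next stage. So $F'$ is
$k$-AT, by repeated use of the Deletion Lemma.

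\subsection{Rule R3}

Finally, suppose that R3 is applied to an $\eta$-patch $A$, and that $F-R$ is
$k$-AT. Let $H$ be the multigraph on $A$ with one edge $uv$ for each element of
$R_{uv}$. An element of a bunch lies in $S_u$, for a heavy node $u$, exactly
when $u$ is one of the two nodes defining that bunch. So, by~\eqref{stray},
$F[R]$ consists of $L(H)$ and some stray edges inside the parallel classes.
Each vertex has at most $d$ of these stray edges, and the $d$ marked elements
of each class have none.

Let $\gamma=\eta/20$ and $a_u=(\frac34-\gamma-s_u)D$. By~\eqref{cut}, we have
$s_u\le(1+\delta)/2$, so $\gamma D\le a_u\le D$. Since R2 does not apply,
$m(U)\le\frac32-\sigma$ whenever $|U|=3$. So the Matching Lemma applies. We
have $a_u+a_v=\ell_{uv}D$ and $|R_{uv}|\le m_{uv}D$. Lowering coordinates keeps
a nonnegative vector in $(1-\gamma)\MP(A)$, so the hypotheses of the Patch
Lemma hold. Hence $F[R]$ is $f$-AT, where $f(x)=a_u+a_v$ for $x\in R_{uv}$.
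(The values of $K$ and $\gamma$ come from a finite set that depends only on
$t$, so one lower bound on $D$ serves for every patch.)

By~\eqref{near}, each $R_{uv}$ omits at most $6td$ clean elements of $B_{uv}$.
So the number $e(x)$ of edges from $x\in R_{uv}$ to $W\setminus R$ is at most
\[
|S_u\setminus R|+|S_v\setminus R|+d\le(s_u+s_v)D+12tdK+d\le(s_u+s_v+\gamma)D.
\]
Thus $f(x)+e(x)\le(\frac32-\gamma)D\le(\frac32-c)D\le k$, and $F$ is $k$-AT by
the Deletion Lemma.

The multigraph of the last stage has no vertices, so it is $k$-AT. Working
backward through the stages, we conclude that $G^2_p[W_0]$ is $k$-AT. This
proves Theorem~\ref{helper}, and with it the Main Theorem.\hfill$\qed$
\bigskip

We close by noting two limits of the method. First, the proof gives no explicit
value of $\Delta_0$, because we use Theorem~\ref{DvdKthm} without a bound on
the exponent $n$. In particular, it does not settle the small cases of Wegner's
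conjecture. Second, the Alon--Tarsi number is not an upper bound for the
correspondence chromatic number, and we do not know whether Wegner's bound
holds for correspondence coloring when $\Delta$ is large.

\phantomsection
\section*{Appendix}
\label{appendix}

Here we list some definitions, and then describe the graphs that make our
bounds sharp.

Graphs are finite and simple. Multigraphs may have parallel edges but no loops,
and their degrees count edges with multiplicity. The closed neighborhood $N[v]$
consists of $v$ and its neighbors, and $\omega$ denotes the clique number. We
write $G^2_p[W]$ for the submultigraph of $G^2_p$ induced by $W$, so distances
are always measured in all of $G$.

The \emph{list chromatic number} $\chil(F)$ is the least $k$ such that, however
we give each vertex a list of $k$ colors, $F$ has a proper coloring from these
lists. In the online version, the lists are revealed one color at a time. In
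each round an adversary shows a nonempty set of uncolored vertices, and we must
at once color an independent subset of it. We lose if some vertex is still
uncolored after being shown $k$ times. The \emph{paint number} $\chip(F)$ is
the least $k$ for which we can always win. Every graph satisfies
$\omega\le\chi\le\chil\le\chip\le\AT$.

The following construction is due to Wegner~\cite{wegner}. Let $\Delta\ge4$ and
$m=\floor{\Delta/2}$. Start with three vertices $u,v,w$ and the edge $uv$. Add
$m$ vertices adjacent to $u$ and $w$, add $m$ vertices adjacent to $v$ and $w$,
and add $\Delta-m-1$ vertices adjacent to $u$ and $v$. The resulting graph $G$
is planar and has maximum degree $\Delta$. Each vertex other than $w$ lies in
two of the sets $N[u]$, $N[v]$, $N[w]$. So these $\Delta+m+1$ vertices form a
clique in $G^2$. Hence $\AT(G^2)\ge\chi(G^2)\ge\floor{3\Delta/2}+1$. When
$p\ge q$, the labels of any two of these vertices in an $L(p,q)$-labeling
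differ by at least $q$, so $\lambda_{p,q}(G)\ge q\floor{3\Delta/2}$.

\end{document}
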